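\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Sp}{\mathrm{Sp}(1)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\title{K-polystability of Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{All varieties and algebraic groups in this paper are complex.}

\begin{document}

\begin{abstract}
We show that the projective bases of normalized nilpotent orbit closures and of their Slodowy slices are K-polystable, which answers a question of Xu and Zhuang. The same holds for slices in affine Grassmannians and for instanton moduli spaces of every semisimple group.
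\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

Conical symplectic singularities are a rich source of singular Fano varieties.
If $Y$ is such a singularity with vertex $o$, then $B=(Y\setminus o)/\CC^*$ is projective.
It carries the orbifold boundary $\Delta$, which records the stabilizers in codimension one, and $(B,\Delta)$ is a log Fano pair.
We call this pair the \emph{base} of $Y$.
The base need not be K-semistable, as weighted projective spaces show.
Xu and Zhuang asked in \cite[Problem~23]{XuZhuang} whether it is K-polystable in two cases that come from Lie theory:
\begin{center}
nilpotent orbit closures, and Slodowy slices.
\end{center}

Building on the work of Namikawa and Odaka \cite{NamikawaOdaka}, the paper \cite{XZG} proves that stable degenerations of symplectic singularities are symplectic,
and deduces that the base of a normalized nilpotent orbit closure is K-semistable.
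For Slodowy slices, Fujita checked K-polystability for one series of threefold hypersurfaces, see \cite[\S~24]{XuZhuang}.

We answer both questions for all semisimple Lie algebras and all nilpotent orbits.
Let $G$ be a connected semisimple group with Lie algebra $\fg$. We consider three kinds of cones.
\begin{enumerate}[(A)]
\item Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$, possibly zero, let $S=e+\ker(\mathrm{ad}\,f)$,
and let $\mathbb{O}$ be a nilpotent orbit whose closure contains $e$.
Let $Y$ be the normalization of an irreducible component of $S\cap\overline{\mathbb{O}}$, with the Kazhdan action
$$
c\cdot x=c^2\Ad(c^{-h})x.
$$
For $e=0$, this is the normalization of $\overline{\mathbb{O}}$, and the action is by dilations.

\item Let $\mu\leqslant\lambda$ be dominant coweights of $G$.
Let $Y=\overline{\mathcal{W}}{}^{\lambda}_{\mu}$ be the transversal slice to $\mathrm{Gr}^\mu$ in the affine Schubert variety $\overline{\mathrm{Gr}}{}^{\lambda}$.
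In the matrix model recalled in Section~\ref{section:the-proof}, the action is
$$
c\cdot g(t)=c^{\mu}g(c^{-2}t)c^{\mu}.
$$

\item Let $\Gamma\subset\SL_2$ be a finite subgroup, and let $\cB$ be a connected component of the moduli space of $\Gamma$-equivariant $G$-bundles on $\PP^2$ framed along the line at infinity.
Let $Y=\Spec\CC[\cB]$, with the action induced by dilations of $\CC^2$.
These are normal versions of the Uhlenbeck spaces and the double affine Grassmannian slices of \cite{BFG,BravermanFinkelberg}.
\end{enumerate}

\begin{maintheorem*}
Let $Y$ be a cone of positive dimension as in \textup{(A)}, \textup{(B)} or \textup{(C)}.
Then the base of $Y$ admits a K\"ahler--Einstein metric with continuous potentials, and it is K-polystable.
\end{maintheorem*}

The proof also determines the minimizer of the normalized volume at every point of a normalized nilpotent orbit closure or of an affine Schubert variety.
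For the nilpotent cone, this gives a closed formula for all local volumes, see Corollary~\ref{corollary:volume}.

The description of $S\cap\mathbb{O}$ by $\mathrm{SU}(2)$-invariant instantons, and the hyperk\"ahler metric on it, are due to Kronheimer \cite{Kronheimer}.
The description of the slices (B) by $\CC^*$-equivariant bundles is due to Braverman and Finkelberg \cite{BravermanFinkelberg}.
A metric on the open stratum does not by itself imply K-stability of any kind, because one must control its potential along the other strata.
For classical groups, such control can be obtained from quiver descriptions.
For an arbitrary group $G$, we embed the open stratum in the ADHM space of a faithful representation of $G$, and show that the image is preserved by the unit quaternions.
The flat norm on ADHM data is then the required potential.

\section{Framed bundles on the projective plane}
\label{section:framed}

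Let $[z_0:z_1:z_2]$ be coordinates on $\PP^2$, let $\ell=\{z_0=0\}$, and identify $\PP^2\setminus\ell$ with $\CC^2$.
Let $V$ and $W$ be Hermitian vector spaces, and set $k=\dim V$.
A \emph{framed vector bundle} is a vector bundle $E$ on $\PP^2$ with an isomorphism $E\vert_\ell\cong W\otimes\mathcal{O}_\ell$.
Set
$$
\mathbb{V}=\mathrm{End}(V)^{\oplus 2}\oplus\mathrm{Hom}(W,V)\oplus\mathrm{Hom}(V,W).
$$
Let $\Sigma\subset\mathbb{V}$ be the set of $v=(B_1,B_2,i,j)$ such that
$$
[B_1,B_2]+ij=0,\qquad [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+ii^\dagger-j^\dagger j=0.
$$
Set $\fM=\Sigma/\mathrm{U}(V)$, and let $\fM^\circ\subset\fM$ be the set of free orbits.
For $v\in\mathbb{V}$ and $x=(z_1,z_2)\in\CC^2$, set
$$
D_v(x)=\left[
\begin{array}{ccc}
(B_1-z_1)^\dagger & (B_2-z_2)^\dagger & j^\dagger\\
-(B_2-z_2) & B_1-z_1 & i\\
\end{array}
\right]\colon V\oplus V\oplus W\longrightarrow V\oplus V.
$$
The antilinear map $J(B_1,B_2,i,j)=(-B_2^\dagger,B_1^\dagger,-j^\dagger,i^\dagger)$ makes $\mathbb{V}$ a quaternionic vector space.
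We use the following form of the ADHM construction.
See \cite{ADHM,Donaldson,HKLR}, \cite[Chapters~2 and~3]{Nakajima}, and \cite{Schwarz} for the comparison of topologies.

\begin{theorem}
\label{theorem:ADHM}
The following assertions hold.
\begin{enumerate}[\upshape(1)]
\item The natural map from $\fM$ to the affine variety $\{[B_1,B_2]+ij=0\}/\!\!/\GL(V)$ is a homeomorphism.
\item The subset $\fM^\circ$ is smooth and Zariski open. It is the fine moduli space of framed vector bundles with $c_2=k$.
\item The quotient metric on $\fM^\circ$ is hyperk\"ahler. Its complex structure $I$ is the algebraic one,
and its holomorphic symplectic form $\omega$ is algebraic and has weight $2$ for the action of scalars on $\mathbb{V}$.
\item Let $E_v$ be the bundle that corresponds to $[v]\in\fM^\circ$.
As a smooth bundle, it is a subbundle of the trivial bundle $V\oplus V\oplus W$ on $\PP^2$.
Its fiber over $x\in\CC^2$ is $\ker D_v(x)$, and its fibers over $\ell$ are equal to $W$, which gives the framing.
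The Chern connection of the induced metric is the projection of the trivial connection, and it is anti-self-dual on $\CC^2$.
\end{enumerate}
\end{theorem}

The function $|v|^2$ descends to a continuous proper function
$$
\rho\colon\fM\to\mathbb{R}_{\geqslant 0}
$$
that vanishes only at the vertex.
The K\"ahler form $\omega_I$ on $\fM^\circ$ is a positive multiple of $dd^c\rho$, cf.~\cite{Swann}.
Indeed, the restriction of $d^c|v|^2$ to $\Sigma$ vanishes on the orbits of $\mathrm{U}(V)$, and the horizontal spaces are $I$-invariant.
So this restriction is the pullback of $d^c\rho$.

Three groups act on $\fM$.
First, a scalar $c\in\CC^*$ acts on framed bundles as the push-forward by the dilation $x\mapsto cx$.
Second, an element $(\gamma,g)\in\SL_2\times\GL(W)$ acts on the pair $(B_1,B_2)$ through $\gamma$, and sends $(i,j)$ to $(ig^{-1},gj)$.
It pushes a bundle forward by $\gamma$, and composes the framing with $g$.

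Third, the group of unit quaternions
$$
\Sp=\big\{\alpha+\beta J\ \big\vert\ \alpha,\beta\in\CC,\ |\alpha|^2+|\beta|^2=1\big\}
$$
acts continuously on $\fM$. This action preserves $\rho$ and commutes with $\mathrm{SU}(2)\times\mathrm{U}(W)$.
On $\fM^\circ$, it is isometric, and it permutes the sphere of complex structures transitively.
Let $\Sp$ act on $\CC^2$ by $J(z_1,z_2)=(-\overline{z}_2,\overline{z}_1)$. For $q=\alpha+\beta J$, one has
$$
D_{qv}(qx)=\left[\begin{array}{cc}\overline{\alpha}&\overline{\beta}\\-\beta&\alpha\end{array}\right]D_v(x).
$$
Hence, for $[v]\in\fM^\circ$ and $x\in\CC^2$, we get an equality of subspaces of $V\oplus V\oplus W$:
\begin{equation}
\label{equation:rotation}\tag{$\bigstar$}
E_{qv}(qx)=E_v(x).
\end{equation}

Now, fix a faithful representation $G\subset\GL(W)$.
Since $G$ is reductive, the variety $\GL(W)/G$ is affine.
So there are a representation $R$ of $\GL(W)$ and a vector $r\in R$ whose orbit is closed and whose stabilizer is $G$.
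For a framed vector bundle $E$, let $E(R)$ be the associated bundle with fiber $R$. The framing makes $r$ a section of $E(R)\vert_\ell$.
A \emph{framed $G$-bundle} is a principal $G$-bundle on $\PP^2$ with a trivialization along $\ell$.
Let $\Bun^k_G$ be the moduli functor of framed $G$-bundles whose associated vector bundle with fiber $W$ has $c_2=k$.

\begin{lemma}
\label{lemma:Bun}
The functor $\Bun_G^k$ is represented by a smooth closed subscheme of $\fM^\circ$.
Its points are the framed bundles $E$ such that $r$ extends to a global section of $E(R)$.
This extension is unique, and it takes values in the orbit of $r$.
\end{lemma}

\begin{proof}
A vector bundle $F$ that is trivial on $\ell$ is trivial on a general line. This and Serre duality give
$$
H^0\big(F(-1)\big)=H^2\big(F(-1)\big)=0.
$$
Hence, the spaces $H^1(E(R)(-1))$ form a vector bundle on $\fM^\circ$, compatibly with base change.
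The obstruction to extending $r$ is a section of this bundle.
Its zero scheme represents the families for which $r$ extends to a section $s$, and $s$ is unique.

The orbit of $r$ is the zero scheme of an equivariant polynomial map $\phi\colon R\to R^\prime$ to another representation.
The section $\phi(s)$ of $E(R^\prime)$ vanishes along $\ell$, so it vanishes identically.
Thus, $s$ takes values in the orbit of $r$. In other words, it is a reduction of the structure group to $G$ compatible with the framing.
Conversely, every such reduction gives an extension of $r$.
Finally, the obstructions to deforming a framed $G$-bundle $P$ lie in $H^2(\mathrm{ad}(P)(-1))=0$.
\end{proof}

Let $\Gamma\subset\SL_2$ be a reductive subgroup, and let $\sigma\colon\Gamma\to G$ be a homomorphism.
Then $\Gamma$ acts on $\Bun^k_G$ through $\gamma\mapsto(\gamma,\sigma(\gamma))$.
Denote the fixed locus by $\Bun^k_G(\Gamma,\sigma)$. It is smooth, closed in $\fM^\circ$, and $\CC^*$-invariant.
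Framed bundles have no non-trivial automorphisms, so this locus parametrizes $\Gamma$-equivariant framed $G$-bundles
for which the action over $\ell$ is $(x,g)\mapsto(\gamma x,\sigma(\gamma)g)$.
Set
$$
\Bun_G(\Gamma,\sigma)=\coprod_{k\geqslant 0}\Bun^k_G(\Gamma,\sigma).
$$

\section{Applications of quaternionic symmetry}
\label{section:quaternions}

We keep the notation of Section~\ref{section:framed}.
The algebraic objects defined there do not depend on the Hermitian form on $W$, but the action of $\Sp$ does. Let us choose this form.

After a conjugation, we may assume that $\Gamma_c=\Gamma\cap\mathrm{SU}(2)$ is Zariski dense in $\Gamma$.
Start with any Hermitian form on $W$ and any $\mathrm{U}(W)$-invariant Hermitian form on $R$.
The closed orbit of $r$ contains a vector of minimal norm.
Pulling back both forms by an element of $\GL(W)$, we may assume that
\begin{equation}
\label{equation:minimal}\tag{$\diamondsuit$}
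|gr|\geqslant|r|\quad\text{for every $g\in\GL(W)$}.
\end{equation}
Then $G\cap\mathrm{U}(W)$ is a maximal compact subgroup of $G$ by \cite{KempfNess}.
Pulling back once more by an element of $G$, we keep \eqref{equation:minimal} and get $\sigma(\Gamma_c)\subset\mathrm{U}(W)$.

\begin{lemma}
\label{lemma:invariant}
The subset $\Bun^k_G(\Gamma,\sigma)\subset\fM^\circ$ is $\Sp$-invariant.
\end{lemma}

\begin{proof}
The fixed locus of $\Gamma$ in $\fM^\circ$ is the fixed locus of $\Gamma_c$, whose action commutes with $\Sp$.
So it is enough to show that $\Bun_G^k$ is invariant.

Take $[v]\in\fM^\circ$. For $x$ close to $\ell$, the orthogonal projection $E_v(x)\to W$ is an isomorphism.
This gives a continuous trivialization of $E_v(R)$ near $\ell$ that extends the framing.
We claim that $[v]\in\Bun^k_G$ if and only if
\begin{center}
\emph{$E_v(R)$ has a parallel section on $\CC^2$ that tends to $r$ as $|x|\to\infty$.}
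\end{center}
This condition is $\Sp$-invariant by \eqref{equation:rotation}, so the claim implies the lemma.

A parallel section with limit $r$ is holomorphic on $\CC^2$ and continuous on $\PP^2$.
Hence, it is holomorphic on $\PP^2$, and $[v]\in\Bun_G^k$ by Lemma~\ref{lemma:Bun}.

Conversely, let $s$ be a holomorphic section of $E_v(R)$ that extends $r$.
In a unitary frame, the value $s(x)$ lies in the orbit of $r$ by Lemma~\ref{lemma:Bun}.
Thus, \eqref{equation:minimal} gives $|s|\geqslant|r|$ everywhere.
The connection on $E_v(R)$ is anti-self-dual on $\CC^2$, so its curvature has zero contraction with the Euclidean K\"ahler form.
By the Bochner formula, the Laplacian of $|s|^2$ is a positive multiple of $|\nabla s|^2$.
Hence, $|s|^2$ is subharmonic on $\CC^2$. It tends to $|r|^2$ at infinity, so the maximum principle gives $|s|\leqslant|r|$.
Therefore, $|s|$ is constant and $\nabla s=0$.
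\end{proof}

\begin{lemma}
\label{lemma:even}
Let $Z$ be a non-empty Zariski closed $\Sp$-invariant subset of $\fM$. Then $\dim Z$ is even.
\end{lemma}

\begin{proof}
Set $m=\dim Z$. The Borel--Moore homology group $H^{\mathrm{BM}}_{2m}(Z,\mathbb{Z})$ is freely generated by the classes of the $m$-dimensional components of $Z$.
The element $J\in\Sp$ acts on it trivially, because $\Sp$ is connected and preserves the proper function $\rho$.
On the other hand, $J$ acts on $\fM$ antiholomorphically.
So it maps the class of a component $Z^\prime$ to $(-1)^m[J(Z^\prime)]$. Hence, $m$ is even.
\end{proof}

\begin{theorem}
\label{theorem:general}
Let $\cB$ be a connected component of $\Bun_G(\Gamma,\sigma)$ of positive dimension.
Then $\CC[\cB]$ is finitely generated, and $Y=\Spec\CC[\cB]$ is a conical symplectic singularity.
Its base admits a K\"ahler--Einstein metric with continuous potentials, and it is K-polystable.
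\end{theorem}

\begin{proof}
Set $m=\dim\cB$, and let $Z$ be the closure of $\cB$ in $\fM$. Recall that $\cB=Z\cap\fM^\circ$.
The groups $\CC^*$ and $\Sp$ are connected, so they preserve $\cB$ by Lemma~\ref{lemma:invariant}.
Then they preserve $Z$ and $Z\setminus\cB$, and Lemma~\ref{lemma:even} gives
$$
\dim\big(Z\setminus\cB\big)\leqslant m-2.
$$
Since $\cB$ is smooth, it follows that $\CC[\cB]$ is the coordinate ring of the normalization of $Z$.
Thus, $Y$ is this normalization. It is a cone, and it contains $\cB$ as an open subset whose complement has codimension at least two.
The pullback of $\rho$ is continuous on $Y$ and vanishes only at the vertex.

The submanifold $\cB\subset\fM^\circ$ is $I$-complex and $\Sp$-invariant.
So it is complex for every complex structure of $\fM^\circ$, that is, it is trianalytic in the sense of \cite{Verbitsky}.
Its tangent spaces are quaternionic subspaces.
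Therefore, the form $\omega\vert_{\cB}$ is symplectic, and the volume form of $\omega_I\vert_{\cB}$ is a constant multiple of $\Omega\wedge\overline{\Omega}$ for
$$
\Omega=\big(\omega\vert_{\cB}\big)^{m/2}.
$$
The form $\Omega$ has weight $m$, and $\omega_I$ is a positive multiple of $dd^c\rho$.
Now, Lemma~\ref{lemma:cone} in Appendix~\ref{section:cones} gives the assertions about the base, and shows that $Y$ has canonical Gorenstein singularities.
The form $\omega\vert_{\cB}$ extends to a symplectic form on the smooth locus of $Y$, since $Y\setminus\cB$ contains no divisors.
So $Y$ has symplectic singularities by \cite[Theorem~6]{Namikawa}.
\end{proof}

\begin{remark}
\label{remark:boundary}
If $\dim Y>2$, then $\Delta=0$, so that the base is a K-polystable Fano variety.
Indeed, suppose that $c\in\CC^*$ fixes a divisor in $Y$ pointwise.
The form $\omega$ does not vanish on the tangent space to this divisor at a general point, so $c^*\omega=\omega$.
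The fixed locus of a symplectic automorphism of finite order has even codimension, so $c$ acts trivially.
\end{remark}

\section{The proof of Main Theorem}
\label{section:the-proof}

Case (C) is Theorem~\ref{theorem:general} for finite $\Gamma$.
Cases (A) and (B) correspond to $\Gamma=\SL_2$ and to its maximal torus.
As we said, these identifications go back to \cite{Kronheimer} and \cite{BravermanFinkelberg}.
We give algebraic proofs, because we need to match the $\CC^*$-actions.

We start with two observations. Let $0\in\CC^2$ be the origin.
First, $G$ is affine, so an isomorphism between two $G$-bundles over $\PP^2\setminus 0$ extends over $\PP^2$.
Second, the action of $\Gamma$ on the fiber over $0$ gives a conjugacy class of homomorphisms $\Gamma\to G$, which we call the \emph{type} of the bundle.
Homomorphisms from a reductive group are rigid, so the type is locally constant on $\Bun_G(\Gamma,\sigma)$.

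\begin{lemma}
\label{lemma:trivial}
Let $\CC^*$ act linearly on $\mathbb{A}^n$ with non-zero weights of the same sign.
Then every equivariant $G$-bundle on $\mathbb{A}^n$ is equivariantly isomorphic to the pullback of its fiber over the origin,
by an isomorphism that is the identity on this fiber.
\end{lemma}

\begin{proof}
The scheme of isomorphisms between the two bundles is smooth and affine over $\mathbb{A}^n$, and it has a distinguished fixed point over the origin.
Since $\CC^*$ is linearly reductive, this point extends to an equivariant formal section.
The section is algebraic, because a formal power series that is homogeneous for our action is a polynomial.
\end{proof}

Let us consider case (A). Let $\sigma\colon\SL_2\to G$ be the homomorphism given by $(e,h,f)$.
Write $\fg=\bigoplus\fg_p$ for the grading by the eigenvalues of $\mathrm{ad}\,h$, and set $N=\exp(\fg_{\leqslant -1})$.
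By \cite[Lemma~2.1]{GanGinzburg}, the adjoint action gives an isomorphism
\begin{equation}
\label{equation:Kostant}\tag{$\clubsuit$}
N\times S\cong e+\fg_{\leqslant 1}.
\end{equation}
The action map $G\times S\to\fg$ is smooth \cite{Slodowy}.
Hence, $S\cap\mathbb{O}$ is smooth, equidimensional and dense in $S\cap\overline{\mathbb{O}}$, and its complement has codimension at least two.

\begin{lemma}
\label{lemma:Slodowy}
The variety $S\cap\mathbb{O}$ is $\CC^*$-equivariantly isomorphic to a union of connected components of $\Bun_G(\SL_2,\sigma)$.
\end{lemma}

\begin{proof}
Let $\mathbf{B}\subset\SL_2$ be the group of upper triangular matrices, and let $\mathbf{U}\cong\CC$ be its unipotent radical.
Let $F=\{[z:1:0]\}\cong\mathbb{A}^1$. Then
$$
\PP^2\setminus 0=\SL_2\times_{\mathbf{B}}F.
$$
Here $\mathbf{U}$ acts on $F$ trivially, and $\mathrm{diag}(s,s^{-1})$ acts by $z\mapsto s^{-1}z$.
So an equivariant framed $G$-bundle on $\PP^2\setminus 0$ is the same as a $\mathbf{B}$-equivariant $G$-bundle on $F$
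whose fiber over $z=0$ is identified with $G$, with the action of $\mathbf{B}$ through $\sigma$.

By Lemma~\ref{lemma:trivial}, we can identify such a bundle with $F\times G$ so that $\mathrm{diag}(s,s^{-1})$ acts by $(z,g)\mapsto(s^{-1}z,s^hg)$.
Then $u\in\mathbf{U}$ acts by left multiplication by $\exp(ux(z))$, where $x\colon F\to\fg$ is a polynomial map with nilpotent values, and $x(0)=e$.
The commutation relation in $\mathbf{B}$ reads
$$
x(sz)=s^2\Ad(s^{-h})x(z).
$$
Thus, $x(z)$ is determined by $x=x(1)$, and $x$ can be any nilpotent element of $e+\fg_{\leqslant 1}$.
Two choices of the identification differ by a map $z\mapsto z^{-h}nz^{h}$ that tends to $1$ as $z\to 0$, which means that $n\in N$.
By \eqref{equation:Kostant}, the isomorphism classes of equivariant framed bundles on $\PP^2\setminus 0$ correspond bijectively to the nilpotent elements of $S$.
The dilation by $c$ maps $[z:1:0]$ to $[c^{-1}z:1:0]$. So it replaces $x$ by $x(c)=c^2\Ad(c^{-h})x$, which is the Kazhdan action.

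Over $\CC^2\setminus 0=\SL_2/\mathbf{U}$, the bundle attached to $x$ is $\SL_2\times_{\mathbf{U}}G$, where $u$ acts on $G$ by $\exp(ux)$.
By the Jacobson--Morozov theorem, the homomorphism $u\mapsto\exp(ux)$ extends to a homomorphism $\tau\colon\SL_2\to G$.
Then this bundle is isomorphic to $(\CC^2\setminus 0)\times G$ with the diagonal action through~$\tau$.
So it extends over the origin, and the extension has type $\tau$.
Recall that the conjugacy class of $\tau$ and the orbit of $x$ determine each other.

\'Etale locally on $S\cap\mathbb{O}$, we can write $x=\Ad(g)x_0$ with $x_0$ fixed. Hence, the extension can be made in families.
We get an equivariant bijective morphism from $S\cap\mathbb{O}$ onto the locus of bundles of type~$\tau$, which is open and closed in $\Bun_G(\SL_2,\sigma)$.
Both varieties are smooth, and the first one is equidimensional. So this morphism is an isomorphism by Zariski's main theorem.
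\end{proof}

Now, let us consider case (B). Let $T\subset G$ be a maximal torus, and let $U^{\pm}$ be the positive and the negative maximal unipotent subgroups.
For an algebraic group $H$, let $H_1$ be the kernel of the evaluation map $H(\CC[[t^{-1}]])\to H$. Set
$$
\mathcal{W}_\mu=U^+_1T_1t^\mu U^-_1\subset G\big(\CC((t^{-1}))\big),\qquad
\mathcal{W}^\lambda_\mu=\mathcal{W}_\mu\cap G[t]t^\lambda G[t].
$$
The slice $\overline{\mathcal{W}}{}^\lambda_\mu$ is the intersection of $\mathcal{W}_\mu$ with the closure of $G[t]t^\lambda G[t]$, see \cite[\S~2]{BFN}.
It is an irreducible normal affine variety, and $\mathcal{W}^\lambda_\mu$ is a smooth open subset whose complement has codimension at least two \cite{KWWY}.
Let $\Gamma\subset\SL_2$ be the diagonal torus, and set $\sigma(\mathrm{diag}(s,s^{-1}))=s^{-\mu}$.

\begin{lemma}
\label{lemma:Grassmannian}
The variety $\mathcal{W}^\lambda_\mu$ is $\CC^*$-equivariantly isomorphic to a connected component of $\Bun_G(\Gamma,\sigma)$.
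\end{lemma}

\begin{proof}
Set $a=z_1/z_0$, $b=z_2/z_0$ and $t=ab$. Cover $\PP^2\setminus 0$ by the charts $\{z_1\ne 0\}$ and $\{z_2\ne 0\}$.
By Lemma~\ref{lemma:trivial}, an equivariant framed bundle has an equivariant trivialization on each chart.
Each chart retracts equivariantly onto its intersection with $\ell$, so we can make these trivializations agree with the framing.
The transition function $\gamma$ satisfies $\gamma(sa,s^{-1}b)=s^{-\mu}\gamma(a,b)s^{\mu}$. Hence,
$$
\gamma(a,b)=a^{-\mu}g(ab)b^{-\mu}
$$
for some $g\in G[t,t^{-1}]$.
Every $\Gamma$-orbit in the intersection of the charts meets the line $z_1=z_2$ transversally.
So $\gamma$ is regular along $\ell$ and equal to $1$ there if and only if
\begin{equation}
\label{equation:limit}\tag{$\spadesuit$}
\lim_{w\to\infty}w^{-\mu}g(w^2)w^{-\mu}=1.
\end{equation}
In the same way, changes of the two trivializations replace $g$ by $p^+gp^-$, where $p^\pm\in G[t]$ satisfy
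\begin{equation}
\label{equation:gauge}\tag{$\heartsuit$}
\lim_{w\to\infty}w^{\mp\mu}p^{\pm}(w^2)w^{\pm\mu}=1.
\end{equation}
Since $\mu$ is dominant, a look at matrix entries in a weight basis of $W$ shows that $p^\pm\in U^\pm[t]$.

By the Gauss decomposition, \eqref{equation:limit} means that $g=n^+\theta t^\mu n^-$,
where $\theta\in T_1$, and the elements $n^\pm\in U^\pm(\CC((t^{-1})))$ satisfy the limit conditions \eqref{equation:gauge}.
There are unique factorizations
$$
n^+=p^+n_1^+,\qquad n^-=n_1^-p^-
$$
with $p^\pm\in U^\pm[t]$ and $n_1^\pm\in U_1^\pm$.
The elements $n_1^\pm$ satisfy \eqref{equation:gauge} automatically, because $\mu$ is dominant. Hence, so do $p^\pm$.
Thus, the isomorphism classes of equivariant framed bundles on $\PP^2\setminus 0$ correspond bijectively to the elements of $\mathcal{W}_\mu\cap G[t,t^{-1}]$.
The dilation by $c$ replaces $\gamma(a,b)$ by $\gamma(a/c,b/c)$. So it replaces $g(t)$ by $c^\mu g(c^{-2}t)c^\mu$.

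Suppose that $g\in G[t]t^\lambda G[t]$. Over $\CC^2\setminus 0$, we can change the trivializations so that the transition function becomes $t^\lambda=a^\lambda b^\lambda$, and then $1$.
So the bundle extends over the origin, and its type is $s\mapsto s^{-\lambda}$.
The factorization of $g$ exists locally in families, so we get an equivariant bijective morphism from $\mathcal{W}^\lambda_\mu$ onto the locus of bundles of this type.
We conclude as in Lemma~\ref{lemma:Slodowy}.
\end{proof}

In cases (A) and (B), the normal affine variety $Y$ has an open subset whose complement has codimension at least two,
and which is equivariantly isomorphic to a component $\cB$ by Lemma~\ref{lemma:Slodowy} or Lemma~\ref{lemma:Grassmannian}.
Then $Y=\Spec\CC[\cB]$, and Main Theorem follows from Theorem~\ref{theorem:general}.

\begin{remark}
\label{remark:covers}
Let $Y^\prime$ be the normalization of $Y$ in a connected finite \'etale cover of $\cB$.
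The $\CC^*$-action lifts to $Y^\prime$ after an isogeny, and Lemma~\ref{lemma:cone} applies to the pullbacks of $\rho$ and $\Omega$.
So the base of $Y^\prime$ is also K-polystable.
This includes the affinizations of all finite covers of nilpotent orbits.
\end{remark}

Let $X$ be the normalization of $\overline{\mathbb{O}}$, or let $X=\overline{\mathrm{Gr}}{}^\lambda$.
Set $n=\dim X$, and suppose that $n\geqslant 2$.
Near any point $P$, the variety $X$ is analytically isomorphic to $Y\times\CC^l$ near its vertex,
where $Y$ is a point or a cone as in (A) or (B), and $l$ is the dimension of the orbit of $P$.
Give weight $1$ to the coordinates on $\CC^l$.

\begin{corollary}
\label{corollary:volume}
The valuation defined by the grading of $Y\times\CC^l$ minimizes the normalized volume at~$P$.
In particular, let $\mathcal{N}\subset\fg$ be the nilpotent cone, let $d_1,d_2,\ldots$ be the degrees of the basic invariants of $\fg$,
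and let $m_1,m_2,\ldots$ be the highest weights of the irreducible summands of $\fg$ for the triple $(e,h,f)$. Then
$$
\widehat{\mathrm{vol}}(e,\mathcal{N})=n^n\,\frac{\prod_i 2d_i}{\prod_j(m_j+2)},\qquad n=\dim\mathcal{N}.
$$
\end{corollary}

\begin{proof}
Let $w$ be the coordinates on $\CC^l$.
Lemma~\ref{lemma:cone} applies to $Y\times\CC^l$ with the function $\rho+|w|^2$ and the form $\Omega\wedge dw_1\wedge\cdots\wedge dw_l$.
So the base of this cone is K-semistable. By \cite{Li,LiXu}, its grading minimizes the normalized volume.
The log discrepancy of this valuation is the weight of the volume form, which is $n$.
The variety $S\cap\mathcal{N}$ is a normal complete intersection in $S$, see \cite{Slodowy}.
Its equations have weights $2d_i$, and the coordinates on $S$ have weights $m_j+2$. This gives the formula.
\end{proof}

\appendix

\section{Ricci-flat cones}
\label{section:cones}

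Here we spell out the passage from a Ricci-flat cone metric on an open subset to K-polystability.
It rests on Berman's theorem \cite[Theorems~1.1 and~4.8]{Berman}:
a klt log Fano pair that admits a K\"ahler--Einstein metric in the sense of \cite{BBEGZ} is K-polystable.
Such a metric is a semipositive metric on $-(K_B+\Delta)$ with bounded potentials,
whose Monge--Amp\`ere measure is proportional to the measure that the metric defines on $(B,\Delta)$.

Let $Y$ be a normal affine variety of dimension $m\geqslant 2$ with a $\CC^*$-action that contracts it to a point~$o$.
Let $Y^\circ\subset Y$ be a smooth invariant open subset whose complement has codimension at least two.

\begin{lemma}
\label{lemma:cone}
Let $\rho\colon Y\to\mathbb{R}_{\geqslant 0}$ be a continuous function that vanishes only at $o$,
and let $\Omega$ be a nowhere vanishing algebraic $m$-form on $Y^\circ$. Suppose that
\begin{itemize}
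\item $\rho(cy)=|c|^{2d}\rho(y)$ and $c^*\Omega=c^{dm}\Omega$ for some integer $d>0$,
\item on $Y^\circ$, the function $\rho$ is smooth, the form $dd^c\rho$ is K\"ahler, and $(dd^c\rho)^m$ is a constant multiple of $\Omega\wedge\overline{\Omega}$.
\end{itemize}
Then $Y$ has canonical Gorenstein singularities.
Its base $(B,\Delta)$ is a log Fano pair that admits a K\"ahler--Einstein metric with continuous potentials, and it is K-polystable.
\end{lemma}

\begin{proof}
The form $\Omega$ gives $K_Y\sim 0$.
The pullback of $\rho$ to a resolution of $Y$ is continuous, and it is plurisubharmonic outside a proper analytic subset.
So it is plurisubharmonic, and its Monge--Amp\`ere measure is locally finite.
Hence, $\Omega$ is locally square integrable on the resolution, so it is regular there.
Thus, $Y$ has canonical Gorenstein singularities, and $(B,\Delta)$ is a klt log Fano pair \cite{Kollar}.

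Let $\xi$ be the holomorphic vector field that generates the action, and set $\eta=\iota_\xi\Omega$.
The form $\eta$ identifies $-(K_B+\Delta)$ with $\mathcal{O}_B(dm)$.
For a homogeneous function $s$ of sufficiently divisible degree $pdm$, the function $|s|^2\rho^{-pm}$ descends to $B$.
Since $\rho$ is continuous and positive on $Y\setminus o$, this defines a continuous metric on $-(K_B+\Delta)$.
Its curvature $\vartheta$ pulls back to a positive multiple of $dd^c\log\rho$,
and the measure that it defines is given by $\rho^{-m}\eta\wedge\overline{\eta}$ up to a constant.

On $Y^\circ\setminus o$, we have
$$
dd^c\rho=\rho\big(dd^c\log\rho+d\log\rho\wedge d^c\log\rho\big).
$$
So $\vartheta$ is a K\"ahler form on a dense Zariski open subset of $B$.
Its local potentials are continuous, so they are plurisubharmonic on the whole normal variety $B$. Moreover,
$$
(dd^c\rho)^m=m\rho^m(dd^c\log\rho)^{m-1}\wedge d\log\rho\wedge d^c\log\rho.
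$$
Since $\xi(\log\rho)$ is constant, the form $\Omega\wedge\overline{\Omega}$ is a constant multiple of $\eta\wedge\overline{\eta}\wedge d\log\rho\wedge d^c\log\rho$.
Therefore, $\vartheta^{m-1}$ is a constant multiple of $\rho^{-m}\eta\wedge\overline{\eta}$ on a dense Zariski open subset of $B$.
The potentials are bounded, so neither measure charges proper analytic subsets.
Thus, the K\"ahler--Einstein equation holds on $B$, and $(B,\Delta)$ is K-polystable by Berman's theorem.
\end{proof}

\end{document}
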